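\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\HT}{{\rm HT}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\End}{{\rm End}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\ad}{{\rm ad}}

\title{Hodge symmetry of geometric Galois representations and adjoint Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fontaine-Mazur conjecture predicts that the Hodge-Tate weights of an irreducible geometric Galois representation are symmetric. From any counterexample over a totally real or CM field, of any dimension and with any weights, we construct an irreducible orthogonal geometric representation of $G_\Q$ with non-zero adjoint Bloch-Kato Selmer group. The symmetry thus follows from the expected rigidity of orthogonal representations. We prove it unconditionally for irreducible regular four-dimensional compatible families over $\Q$ with even determinant, and we give a conditional application to $p$-divisible groups over $\Z$.
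\end{abstract}

\section{Hodge symmetry and rigidity}

Representations are continuous, with coefficients in $\Qp$. A representation is {\it geometric} if it is finitely ramified and de Rham above $p$. We write $\HT_\tau$ for the multiset of Hodge-Tate weights at an embedding $\tau$ into $\Qp$. The cyclotomic character $\chi$ has weight $1$.

Let $F$ be totally real or CM, with complex conjugation $c$. A geometric representation $\rho$ of $G_F$ is {\it Hodge symmetric} if there is an integer $w$ such that
$$\HT_{\tau c}(\rho)=w-\HT_\tau(\rho)\quad\mbox{for every }\tau .$$

\begin{teo}\label{main}
Let $F$ be totally real or CM, let $p$ be any prime, and let $\rho$ be an irreducible geometric representation of $G_F$ which is not Hodge symmetric. Then there is an irreducible geometric representation $X$ of $G_\Q$, preserving a non-degenerate symmetric bilinear form, such that
$$H^1_f(\Q,\Lambda^2X)\neq 0 .$$
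\end{teo}

Here $\Lambda^2X$ is the orthogonal Lie algebra of $X$, a direct summand of $\End\,X$. The conjectures of Fontaine-Mazur and Bloch-Kato predict that $H^1_f(\Q,\End\,X)=0$ (cf.\ [AHTW]). In particular they predict:

\medskip
\noindent (R) {\it $H^1_f(\Q,\Lambda^2X)=0$ for every irreducible orthogonal geometric representation $X$ of $G_\Q$.}

\begin{cor}\label{sym}
If {\rm (R)} holds, every irreducible geometric representation of a totally real or CM field is Hodge symmetric.
\end{cor}

The representations in (R) are self-dual, hence Hodge symmetric. So a statement about symmetric representations rules out all the others.

\medskip
\noindent Remark: We started from [D], which asks whether Barsotti-Tate representations come from abelian varieties, and shows for odd $p$ that there is no irreducible two-dimensional one of conductor $1$. We settle neither question in higher dimension. Nor do we prove Hodge symmetry in general, since (R) is open. Theorem \ref{main} and the results of section 2 are unconditional, while corollaries \ref{sym} and \ref{tate} depend on (R).

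\medskip
\noindent Remark: Hodge symmetry for abstract Galois representations is formulated, and used as a hypothesis, by Patrikis in [P]. For characters it is a theorem of Weil. The other cases known to us without self-duality assumptions require distinct weights, ordinarity and a large residual image: see [C] for $\GL_2$ over imaginary quadratic fields, and [A+], [Q] for $\GL_n$. Theorem \ref{main} has none of these restrictions.

\medskip
We use the Euler characteristic formula of Greenberg and Wiles, in the form given in [FP]. For a geometric representation $V$ of $G_L$, put
$$e(L,V)=\sum_{\sigma:L\to\Qp}\#\{h\in\HT_\sigma(V):h>0\}-\sum_{v\mid\infty}\dim V^{G_v}.$$
Then
$$h^1_f(L,V)-h^1_f(L,V^\vee(1))=h^0(L,V)-h^0(L,V^\vee(1))+e(L,V).$$
In particular,
\begin{equation}\label{euler}
h^1_f(L,V)\geq e(L,V)\quad\mbox{if $\chi$ is not a quotient of $V$.}
\end{equation}
We will make $e$ positive by twisting with a Hecke character whose weights are very large at all pairs of embeddings but one.

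\medskip
\noindent Proof of theorem \ref{main}: Let $R=\Ind_F^\Q\rho$, a semisimple representation. Choose a finite Galois extension $L/\Q$ containing $F(i)$ such that the Zariski closure $G$ of $R(G_L)$ is connected. Let $H$ be the adjoint group of the reductive group $G$. Let $K$ be the maximal CM subfield of $L$. It contains $F$ and is Galois over $\Q$.

Every algebraic representation of $G$ is a geometric representation of $G_L$. For each $\sigma:L\to\Qp$ there is a cocharacter $\mu_\sigma$ of $G$, unique up to conjugacy, whose weights on such a representation are its Hodge-Tate weights at $\sigma$. Since $R(G_\Q)$ normalizes $G$, the class of representations of $G_L$ coming from $H$ is stable under conjugation by $G_\Q$.

For a representation $V$ of $H$ and an embedding $\tau$ of $K$, define multisets
$$A_\tau(V)=\bigsqcup_{\sigma\mid\tau}\HT_\sigma(V),\qquad B_\tau(V)=-A_{\tau c}(V).$$
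Both have sum zero, because $H$ is semisimple.

\medskip
\noindent{\it Step 1: there are $V_0$ and $\tau$ with $A_\tau(V_0)\neq B_\tau(V_0)$.}

Suppose not, and fix $\tau$. A cocharacter of $H$ defines a ring homomorphism from the representation ring of $H$ to $\Z[T^{\pm1}]$, and this homomorphism determines it up to conjugacy. By assumption, the sum of the homomorphisms attached to the $\mu_\sigma$, $\sigma\mid\tau$, equals the sum of those attached to the $\mu_{\sigma'}^{-1}$, $\sigma'\mid\tau c$. Distinct homomorphisms are linearly independent. So there are $\sigma\mid\tau$ and $\sigma'\mid\tau c$ such that $\mu_\sigma$ and $\mu_{\sigma'}^{-1}$ have conjugate images in $H$.

Let $W$ be an irreducible constituent of $\rho|_{G_L}$, and let $m_\sigma$ be the mean of $\HT_\sigma(W)$. The centre of $G$ acts on $W$ by scalars, so $\HT_\sigma(W)-m_\sigma$ depends only on the image of $\mu_\sigma$ in $H$. Therefore
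$$\HT_{\sigma'}(W)=(m_\sigma+m_{\sigma'})-\HT_\sigma(W).$$
Now $\det W$ comes from an algebraic Hecke character of $L$. Its weight at an embedding depends only on the restriction to $K$, and the sum of its weights above $\tau$ and $\tau c$ is independent of $\tau$. Hence $m_\sigma+m_{\sigma'}$ is twice the mean of all the weights of $W$ at all embeddings.

The constituents $W$ are conjugate under $G_F$, so this number $w$ depends neither on $W$ nor on $\tau$. Summing over $W$ shows that $\rho$ is Hodge symmetric, a contradiction.

\medskip
\noindent{\it Step 2: there are a representation $V$ of $H$ and an even integer $t$ with}
\begin{equation}\label{cross}
\#\{a\in A_\tau(V):a>t\}>\#\{b\in B_\tau(V):b\geq t\}.
\end{equation}

Let $Y=\Ind_L^KV_0$, of dimension $d$. Put $A=A_\tau(V_0)=\HT_\tau(Y)$ and $B=B_\tau(V_0)=-\HT_{\tau c}(Y)$. As $A\neq B$, there is a $k$ such that the sums of the $k$ largest elements of $A$ and of $B$ differ.

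Suppose the sum for $A$ is the larger one. Take $V=(\Lambda^kY)^{\otimes3}|_{G_L}$. Then $\max A_\tau(V)\geq\max B_\tau(V)+3$, and we choose an even $t$ strictly between these maxima. The left side of (\ref{cross}) is positive and the right side is zero.

Otherwise, the $d-k$ smallest elements of $A$ have a larger sum than those of $B$. Take $V=(\Lambda^{d-k}Y)^{\otimes3}|_{G_L}$. Then $\min A_\tau(V)\geq\min B_\tau(V)+3$, and we choose an even $t$ strictly between these minima. The left side of (\ref{cross}) counts every element and the right side does not.

\medskip
\noindent{\it Step 3: a twist of $V$ has a non-zero Selmer group.}

Choose a cyclic cubic field $C$ with $C\cap L=\Q$. Put $L'=LC$ and $K'=KC$, so that $K'$ is a CM field and
$$\Gamma:=\Gal(L'/\Q)=\Gal(L/\Q)\times\langle s\rangle,$$
with $s$ of order $3$. Fix a complex conjugation $c\in G_\Q$. For a character $\xi$ write $\xi^g(x)=\xi(g^{-1}xg)$. The weight of $\xi^g$ at $\sigma$ is that of $\xi$ at $\sigma g$.

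Let $M$ be an integer larger than the absolute value of every Hodge-Tate weight of $V$. Fix an embedding $\sigma_0$ of $K'$ above $\tau$. Choose even integers $n(\sigma)$, for $\sigma:K'\to\Qp$, such that $n(\sigma c)=-n(\sigma)$ and:

\smallskip
(a) $n(\sigma_0)-n(\sigma_0s)=-t$;

(b) $|n(\sigma)-n(\sigma s)|>M$ for $\sigma\neq\sigma_0,\sigma_0c$;

(c) $n$ attains its maximum at exactly one embedding.

\smallskip
\noindent For instance, give $\sigma_0,\sigma_0s,\sigma_0s^2$ the values $-t$, $0$ and a very large even number. Use the values $0,2M,4M$ above one member of each other conjugate pair of embeddings of $K$.

Since $K'$ is CM, there is a geometric character $\theta_0$ of $G_{K'}$ with weights $n/2$. Then $\theta=\theta_0/\theta_0^c$ has weights $n$, and $\theta^c=\theta^{-1}$.

Let $L_0$ be the subfield of $L'$ fixed by $c$. Let $q$ be an odd prime totally split in $L'$, and $\mathfrak q$ a prime of $L'$ above it. Choose a quadratic character $\eta$ of $G_{L_0}$ ramified at the prime below $\mathfrak q$ and at no other prime above $q$. On $G_{L'}$ put
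$$\xi=\theta\eta,\qquad\psi=\xi/\xi^s .$$
We have $\xi^c=\xi^{-1}$. Moreover, the conjugates $\xi^g$, $g\in\Gamma$, are distinct. Indeed, if $\xi^g=\xi$, then $g$ is trivial on $K'$ by (c). Hence $\eta^g=\eta$, so $g$ preserves $\{\mathfrak q,c\mathfrak q\}$ and $g\in\{1,c\}$. But $c$ is not trivial on $K'$.

We compute $e(L',V\otimes\psi)$ as a sum over the pairs $\{\sigma,\sigma c\}$ of embeddings of $K'$. Let $\tau_1=\sigma|_K$, and let $-u=n(\sigma)-n(\sigma s)$ be the weight of $\psi$ above $\sigma$. The field $L'$ is totally complex, so the contribution of the pair is
$$\#\{a\in A_{\tau_1}(V):a>u\}+\#\{b\in B_{\tau_1}(V):b<u\}-[L:K]\dim V,$$
which equals
$$\#\{a\in A_{\tau_1}(V):a>u\}-\#\{b\in B_{\tau_1}(V):b\geq u\}.$$
This vanishes when $|u|>M$. By (b), only the pair $\{\sigma_0,\sigma_0c\}$ remains. There $u=t$, and the contribution is positive by (\ref{cross}).

A one-dimensional quotient of $V\otimes\psi$ can only be $\psi$, since $H$ has no non-trivial characters, and $\psi\neq\chi$. So (\ref{euler}) gives an irreducible constituent $V_1$ of $V$ with
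\begin{equation}\label{class}
H^1_f(L',V_1\otimes\psi)\neq0 .
\end{equation}

\medskip
\noindent{\it Step 4: construction of $X$.}

The Lie algebra $\mathfrak h\subset\End\,R$ of the derived group of $G$ is a geometric representation of $G_\Q$, and $G_\Q$ preserves its Killing form. Let $r$ be the number of positive roots and $\delta$ their sum. The irreducible representation $U$ of $H$ of highest weight $N\delta$ occurs exactly once in $(\Lambda^r\mathfrak h)^{\otimes N}$.

Diagram automorphisms fix $\delta$. Hence $U$ is stable under $G_\Q$, and it is self-dual as a representation of $H$. By multiplicity one, the symmetric form induced by the Killing form is non-degenerate on $U$. Thus $U$ is an orthogonal geometric representation of $G_\Q$.

For $N$ large, the Weyl character formula shows that the multiplicity of $U$ in $V_1\otimes U$ is the dimension of the zero weight space of $V_1$. This is positive, because $H$ is adjoint. We fix such an $N$, so that $V_1$ is a direct summand of $U\otimes U$ as a representation of $H$. Put
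$$X=U\otimes\Ind_{L'}^\Q\xi .$$

We have $X|_{G_{L'}}=\bigoplus_{g\in\Gamma}X_g$, with $X_g=U\otimes\xi^g$ irreducible. If $X_g\cong X_1$, then $\xi^g/\xi$ occurs in the representation $\End\,U$ of $H$. It is then trivial, so $g=1$. By Mackey's criterion, $X$ is irreducible.

In a suitable basis of $\Ind_{L'}^{L_0}\xi$, the group $G_{L'}$ acts by ${\rm diag}(\xi,\xi^{-1})$ and $c$ exchanges the two vectors. This representation is therefore orthogonal, and so are $\Ind_{L'}^\Q\xi$ and $X$.

Finally, $\Lambda^2X|_{G_{L'}}$ contains the block
$$X_1\otimes X_{sc}\cong U\otimes U\otimes\psi .$$
The unordered pair $\{1,sc\}$ has trivial stabilizer in $\Gamma$, because $(sc)^2\neq1$. So $\Ind_{L'}^\Q(V_1\otimes\psi)$ is a direct summand of $\Lambda^2X$. Shapiro's lemma and (\ref{class}) finish the proof. \hfill$\square$

\section{Unconditional cases}

When a self-dual tensor construction of $\rho$ has distinct weights, potential automorphy can replace (R). We use the following results. In the first two, $F$ is totally real.

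\medskip
\noindent(I) ([BLGGT], theorem C.) Let $W$ be a geometric representation of $G_F$ of dimension $N$, with $p\geq2(N+1)$. Suppose that $W$ is orthogonal with totally even multiplier, or symplectic with totally odd multiplier. Suppose that it has distinct weights at each embedding, is potentially diagonalizable above $p$, and is residually irreducible on $G_{F(\zeta_p)}$. Then, over some finite totally real extension, $W$ is attached to a regular algebraic essentially self-dual cuspidal automorphic representation. Potential diagonalizability holds if $p$ is unramified in $F$ and $W$ is crystalline with weights in an interval of length at most $p-2$ ([BLGGT], lemma 1.4.3).

\medskip
\noindent(II) ([Tb], [CL].) If $W$ is attached to such an automorphic representation over $F$ and $N$ is even, every complex conjugation has trace $0$ on $W$.

\medskip
\noindent(III) ([BLGGT], proposition 5.3.2.) In a weakly compatible family over $\Q$ with distinct weights, for $\lambda$ above a set of primes $\ell$ of Dirichlet density one, every irreducible constituent is residually irreducible on $G_{\Q(\zeta_\ell)}$.

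\medskip
\noindent(IV) ([Th].) Let $E$ be a CM field, and let $W$ be attached to a regular algebraic polarizable cuspidal automorphic representation over $E$. If $W$ is irreducible on $G_{E(\zeta_{p^\infty})}$, then $H^1_f(E^+,\ad\,W)=0$. Here $\ad\,W$ is $\End\,W$, extended to $G_{E^+}$ by means of the polarization.

\begin{teo}\label{four}
Let $\{\rho_\lambda\}$ be a weakly compatible family of four-dimensional representations of $G_\Q$, in the sense of {\rm [BLGGT]}, with weights $h_1<h_2<h_3<h_4$ and $\det\rho_\lambda(c)=1$. Assume that, for a set of primes $\ell$ of positive Dirichlet density, some $\rho_\lambda$ with $\lambda\mid\ell$ is irreducible. Then
$$h_1+h_4=h_2+h_3 .$$
\end{teo}

\noindent Remark: Thus the weights have the shape of those of a genus $2$ Siegel form, as in the families of [D], although neither purity nor self-duality is assumed. The idea of contradicting (II) with an auxiliary self-dual representation is Calegari's, in [C]. The exterior square is used in [CG] to study irreducibility in dimension $4$.

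\medskip
\noindent Proof: Suppose that $h_1+h_4\neq h_2+h_3$. Then the six sums $h_i+h_j$, $i<j$, are distinct. Apply (III) to the family $\{\Lambda^2\rho_\lambda\}$. We can choose $\lambda$, of large residual characteristic, such that $\rho_\lambda$ is irreducible and crystalline and the conclusion of (III) holds for $W=\Lambda^2\rho_\lambda$.

The wedge product is a symmetric pairing on $W$, with even multiplier $\det\rho_\lambda$. A non-zero totally isotropic subspace of $W$ has one of the forms
$$\Lambda^2P_2,\qquad P_1\wedge P_3\ \ (P_1\subset P_3),\qquad P_1\wedge\rho_\lambda,\qquad\Lambda^2P_3,$$
where the $P_j\subset\rho_\lambda$ have dimension $j$ and are determined by the subspace. Since $\rho_\lambda$ is irreducible, no such subspace is Galois stable. Hence $W$ is an orthogonal sum of irreducible non-degenerate subrepresentations $W_i$.

The weights of each $W_i$ are stable under $h\mapsto h_1+h_2+h_3+h_4-h$. This involution fixes none of the six sums, because they are distinct. So each $W_i$ has even dimension. By (I) and (II), complex conjugation has trace $0$ on each $W_i$, hence on $W$.

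But $\rho_\lambda(c)$ is $\pm1$ or has eigenvalues $1,1,-1,-1$. Its trace on $W$ is therefore $6$ or $-2$, a contradiction. \hfill$\square$

\medskip
In higher dimension the trace of complex conjugation need not give a contradiction, and we return to Selmer groups.

\begin{teo}\label{even}
Let $F$ be totally real, $n=2m\geq4$, $N=\binom{n}{m}$ and $p\geq2(N+1)$. Let $\rho:G_F\to\GL_n(\Qp)$ be geometric, and put $W=\Lambda^m\rho$. Assume:\\
1) The Zariski closure of the image of $\rho$ contains $\SL_n$.\\
2) $\det\rho(c)=(-1)^m$ for every complex conjugation $c$.\\
3) $W$ is potentially diagonalizable above $p$ and residually irreducible on $G_{F(\zeta_p)}$.\\
Then $W$ has a repeated Hodge-Tate weight at some embedding.
\end{teo}

\noindent Remark: This is what Hodge symmetry predicts. For $F=\Q$, $n=4$ and $\rho$ with distinct weights, it is equivalent to Hodge symmetry. For larger even $n$ it shows that the weights of $\rho$ cannot be in general position.

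\medskip
\noindent Proof: Suppose that the weights of $W$ are distinct at every embedding. The wedge pairing on $W$ is $(-1)^m$-symmetric, with multiplier $\det\rho$. By 2), 3) and (I), $W$ becomes automorphic over a totally real field $F'$. Put $E=F'(i)$. By 1), $W$ is irreducible on $G_{E(\zeta_{p^\infty})}$. After base change to $E$, (IV) gives
$$H^1_f(F',\ad\,W)=0 .$$

Let $\mathfrak g$ and $\mathfrak p$ be the spaces of anti-self-adjoint and self-adjoint endomorphisms of $W$. Then $\ad\,W=\mathfrak g\oplus(\mathfrak p\otimes\epsilon_{E/F'})$, where $\epsilon_{E/F'}$ is the quadratic character of $E/F'$.

A complex conjugation $c$ acts on $\ad\,W$ as minus the adjoint for the pairing $\langle x,cy\rangle$. This pairing is symmetric by 2), so the fixed space of $c$ has dimension $N(N-1)/2$. That is also the number of positive weights of $\ad\,W$ at each embedding. Hence $e(F',\ad\,W)=0$.

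Now $\mathfrak g$ contains the trace zero adjoint representation $\ad^0\rho$. Write $\ad\,W=\ad^0\rho\oplus Z$. At each embedding, $\ad^0\rho$ has at most $n(n-1)/2$ positive weights. Each complex conjugation fixes a subspace of it of dimension at least $n^2/2-1$. Therefore
$$e(F',Z)=-e(F',\ad^0\rho)\geq[F':\Q](m-1)>0 .$$
The character $\chi$ is not a quotient of $Z$, since $W$ and $W\otimes\chi$ are irreducible and non-isomorphic on $G_E$. By (\ref{euler}), $H^1_f(F',Z)\neq0$, a contradiction. \hfill$\square$

\section{Barsotti-Tate representations of conductor 1}

Tate asked in [Ta] whether there are $p$-divisible groups over $\Z$ other than those built from $\Q_p/\Z_p$ and $\mu_{p^\infty}$. Fontaine [F] and Abrashkin treated small primes, and the two-dimensional case is settled in [D] and [W]. In higher dimension the weights are repeated, so the potential automorphy theorem (I) does not apply. Theorem \ref{main} does.

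\begin{cor}\label{tate}
Assume {\rm (R)}.\\
1) If an irreducible geometric representation of $G_\Q$ has all its weights in $\{0,1\}$ and both occur, then they have the same multiplicity.\\
2) Let $p$ be odd, and let $\mathcal G$ be a $p$-divisible group over $\Z$. Suppose that every irreducible constituent of $T_p\mathcal G\otimes\Qp$ has dimension odd or equal to $2$, as is the case in height at most $3$. Then $\mathcal G$ is isogenous to $(\Q_p/\Z_p)^a\times(\mu_{p^\infty})^b$ for some $a,b$.
\end{cor}

\noindent Proof: In 1), corollary \ref{sym} applies, necessarily with $w=1$.

For 2), let $\rho$ be an irreducible constituent. If all its weights are $0$, it is unramified everywhere, hence trivial. If all are $1$, then $\rho=\chi$. Otherwise its dimension is even by 1), hence equal to $2$. Then $\det\rho=\chi$, so $\rho$ is odd, and it is excluded by theorem 3.1 of [D].

All constituents are therefore $1$ or $\chi$. The extensions between them that are crystalline at $p$ and unramified elsewhere are classified by $H^1_f(\Q,\Q_p(j))$, for $j=0,1,-1$. These groups vanish: the first by class field theory, the second because $\Z^\times$ is finite, and the third by [S] and duality. Hence $T_p\mathcal G\otimes\Q_p\cong\Q_p^a\oplus\Q_p(1)^b$. Tate's full faithfulness theorem in [Ta] gives the isogeny. \hfill$\square$

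\section{Bibliography}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[AHTW] A'Campo, L., Hevesi, B., Thorne, J., Whitmore, D., {\it Adjoint Bloch-Kato Selmer groups of regular algebraic automorphic Galois representations}, arXiv:2607.11769

[A+] Allen, P., Calegari, F., Caraiani, A., Gee, T., Helm, D., Le Hung, B., Newton, J., Scholze, P., Taylor, R., Thorne, J., {\it Potential automorphy over CM fields}, Ann. of Math. {\bf 197} (2023)

[BLGGT] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Ann. of Math. {\bf 179} (2014)

[C] Calegari, F., {\it Even Galois representations and the Fontaine-Mazur conjecture}, Invent. Math. {\bf 185} (2011)

[CG] Calegari, F., Gee, T., {\it Irreducibility of automorphic Galois representations of $\GL(n)$, $n$ at most $5$}, Ann. Inst. Fourier {\bf 63} (2013)

[CL] Caraiani, A., Le Hung, B., {\it On the image of complex conjugation in certain Galois representations}, Compositio Math. {\bf 152} (2016)

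[D] Dieulefait, L., {\it Existence of families of Galois representations and new cases of the Fontaine-Mazur conjecture}, J. Reine Angew. Math. {\bf 577} (2004)

[F] Fontaine, J.-M., {\it Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. {\bf 81} (1985)

[FP] Fontaine, J.-M., Perrin-Riou, B., {\it Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$}, in Motives, Proc. Sympos. Pure Math. {\bf 55}, part 1 (1994)

[P] Patrikis, S., {\it Variations on a theorem of Tate}, Mem. Amer. Math. Soc. {\bf 258} (2019), arXiv:1207.6724

[Q] Qian, L., {\it Potential automorphy for $\GL_n$}, Invent. Math. {\bf 231} (2023)

[S] Soul\'e, C., {\it $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. {\bf 55} (1979)

[Ta] Tate, J., {\it $p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer (1967)

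[Tb] Ta\"\i bi, O., {\it Eigenvarieties for classical groups and complex conjugations in Galois representations}, Math. Res. Letters {\bf 23} (2016)

[Th] Thorne, J., {\it On the vanishing of adjoint Bloch-Kato Selmer groups of irreducible automorphic Galois representations}, Pure Appl. Math. Q. {\bf 18} (2022)

[W] Wintenberger, J.-P., {\it Sur les repr\'esentations $p$-adiques g\'eom\'etriques de conducteur $1$ et de dimension $2$ de $G_\Q$}, arXiv:math/0406576

\end{document}
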